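\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{Universal Decoding for Gaussian Intersymbol Interference Channels: A Counterexample and a Short Proof of a Corrected Theorem}
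\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Huleihel and Merhav (arXiv:1403.3786) asserts that a certain frequency-domain decoder attains the maximum-likelihood (ML) random coding exponent on an unknown Gaussian intersymbol interference (ISI) channel. We show that this theorem is false as stated. Whenever the magnitude response is not constant, there are rates at which the error probability of that decoder tends to one, while that of the ML decoder decays exponentially. We then prove that the statement becomes true once the backward channel in the metric is fitted band by band and accounts for the edges of the block. The channel, the ensemble and the memory $k=o(n^{1/2})$ are unchanged, and there is no loss in the exponent. The proof is short: it rests on one injective map and the estimate of its Jacobian.
\end{abstract}

\section{Introduction}

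\IEEEPARstart{A}{receiver} that does not know the channel law cannot compute likelihoods, and so it must rank the codewords in some other way. One would like the ranking to be cheap to compute, and to give the same random coding error exponent as maximum-likelihood (ML) decoding on every channel in a given family. This paper is about such universal decoders for Gaussian channels with intersymbol interference (ISI).

For discrete memoryless channels, the question is settled by Goppa's maximum mutual information decoder \cite{Goppa}, whose exponent was established in \cite{CK}. Merhav \cite{Merhav93} treated memoryless Gaussian channels with a deterministic interference. His metric is built from an auxiliary ``backward channel'', which serves to estimate the volumes of conditional types. A general type-based construction appears in \cite{Merhav13}.

For channels with memory, universal decoders were given in \cite{Ziv} and \cite{LZ} for finite-state families, and in \cite{FL} for a wide class that includes Gaussian ISI. The decoder of \cite{FL} merges the rankings of a dense grid of channels, and is hard to evaluate. Lapidoth and Telatar \cite{LT} obtained optimal achievable rates for generalized likelihood ratio decoding by cutting the frequency axis into short segments. Huleihel and Merhav \cite{HM} proposed an explicit least-squares metric, and their Theorem~1 states that it is universal. The closest work to ours, and the simplest analysis of an explicit ISI metric that we know, is by Elkayam and Feder \cite{EF}. They prove that a weighted sum of per-band residual log-determinants is universal for \emph{cyclic} complex multi-antenna channels, with codewords on a sphere. They point out that linear convolution would require control of the boundary symbols.

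Our aim was a simpler proof of \cite[Theorem~1]{HM}. That aim cannot be met literally, because the theorem is false (Proposition~\ref{prop:false}). We prove instead that it holds, under all of its original hypotheses and with a stronger conclusion, after a change in the backward channel (Theorem~\ref{th:main}). The new metric is essentially the scalar case of that of \cite{EF}, with added regressors that handle the boundary exactly.

The simplification lies in the proof. Both \cite{HM} and \cite{EF} bound two pairwise error probabilities separately, one from above and one from below. In \cite{HM} this is done with quantized types, concentration of the backward channel, and a large deviations analysis of small residuals. In \cite{EF}, whose multi-antenna setting we do not treat, it is done with the density of a statistic, the volume of its support, a ball inside that support, and a cutoff, followed by a change of measure to a block-flat channel. We estimate neither probability. We map one error set injectively into the other, which makes all of these steps unnecessary.

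Section~\ref{sec:model} sets up the model and states the results. Section~\ref{sec:outline} describes the idea of the proof, and Section~\ref{sec:proof} carries it out. The counterexample is proved in the Appendix.

\section{Model Formulation and Main Result}\label{sec:model}

We use the model of \cite{HM}. The channel is
\begin{equation}
y_t=\sum_{l=0}^k h_lx_{t-l}+w_t,\qquad t=0,\ldots,n-1,
\label{model}
\end{equation}
with $x_t=0$ for $t<0$, where the noise is i.i.d.\ $\mathcal N(0,\sigma^2)$ and independent of the input. The real taps and $\sigma^2>0$ are unknown. In vector form, $\by=\bA\bx+\bw$ with $\bA$ lower triangular and Toeplitz, and $W(\by|\bx)$ denotes the channel density. In asymptotic statements the taps come from a fixed absolutely summable sequence. Either $k\to\infty$ with $k=o(n^{1/2})$, or $k$ is fixed and $h_l=0$ for $l>k$.

The $M=\lceil 2^{nR}\rceil$ equiprobable codewords, $R>0$, are drawn independently from the density
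\begin{equation}
\mu(\bx)=\nu^{-1}e^{-\norm{\bx}^2/2\sigma_x^2}\quad\text{on}\quad
D_\Delta=\left\{\bx:\ \left|\norm{\bx}^2-n\sigma_x^2\right|\le n\Delta\sigma_x^2\right\},
\end{equation}
where $0<\Delta<1$ and $\nu$ is a normalizing constant. We write $\bar P_{e,o}$ for the ensemble-average error probability of the ML decoder, with ties broken at random. For all other decoders, ties count as errors. Logarithms are natural unless a base is shown.

Let $\omega_m\in(-\pi,\pi]$ equal $2\pi m/n$ modulo $2\pi$, and let $\tilde x_m=n^{-1/2}\sum_tx_te^{-j\omega_mt}$ be the discrete Fourier transform (DFT). The decoder of \cite{HM} maximizes $u(\bx,\by)=\sup_{\bth}V(\bx|\by,\bth)/\mu(\bx)$, where
\begin{equation}
V(\bx|\by,\bth)=\prod_{m=0}^{n-1}\frac{1}{\sqrt{2\pi\sigma_0^2}}
\exp\left\{-\frac{1}{2\sigma_0^2}\Big|\tilde x_m-\tilde y_m\sum_{l=0}^k\alpha_le^{j\omega_ml}\Big|^2\right\}
\label{V}
\end{equation}
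and $\bth$ consists of $\sigma_0^2>0$ and the complex numbers $\alpha_l$. With $\bar P_{e,u}$ denoting its average error probability, \cite[Theorem~1]{HM} asserts that\footnote{We refer throughout to the arXiv text of \cite{HM}, which we have not compared with the journal version. The second logarithm in \eqref{claim} is missing there. This is a misprint, since without it the left side is never positive for any decoder.}
\begin{equation}
\limsup_{n\to\infty}\frac1n\left[\log\bar P_{e,u}-\log\bar P_{e,o}\right]\le\xi(\Delta),
\qquad \xi(\Delta)\to0\ \text{ as }\ \Delta\to0.
\label{claim}
\end{equation}

To see when this fails, put $H(\omega)=\sum_{l\ge0}h_le^{-j\omega l}$, $s(\omega)=\sigma_x^2|H(\omega)|^2/\sigma^2$, and
\begin{equation}
R_0=-\frac12\log_2\left[\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\omega}{1+s(\omega)}\right],\qquad
R_1=\frac1{4\pi}\int_{-\pi}^{\pi}\log_2[1+s(\omega)]\,d\omega .
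\end{equation}
These are the classical rates of the linear minimum mean square error equalizer and of the optimal receiver for a white Gaussian input (see, e.g., \cite{CDEF}). By Jensen's inequality, $R_0<R_1$ unless $|H|$ is constant.

\begin{proposition}\label{prop:false}
For every $\Delta\in(0,1)$:
\begin{enumerate}
\item[(a)] if $R>R_0$, then $\bar P_{e,u}\to1$;
\item[(b)] if $R<R_1$, then $\limsup_n n^{-1}\log\bar P_{e,o}\le-E$, where $E>0$ does not depend on $\Delta$.
\end{enumerate}
Hence \eqref{claim} is false for $R_0<R<R_1$.
\end{proposition}

This interval is nonempty for every finite impulse response with at least two nonzero taps. For example, $h_0=h_1=1$ and $\sigma_x^2=2\sigma^2$ give $1+s(\omega)=5+4\cos\omega$. Then $R_0=\frac12\log_23<0.8$ and $R_1=1$, so \eqref{claim} fails at $R=0.9$.

\begin{remark}
The likelihood depends on the spectrum of $\bx$ through $\norm{\bA\bx}^2$, whereas \eqref{V} sees only the total energy of $\bx$ and its correlations with $\by$. The gap in \cite{HM} occurs just after its Lemma~3, where two vectors of one conditional type are taken to have nearly the same energy in each frequency bin. That lemma only places the type inside a \emph{union} over energy profiles, and the two vectors may have different profiles.
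\end{remark}

We now repair the backward channel. Let $L=\lfloor\sqrt n\rfloor$, and divide the frequencies into the bands
\begin{equation}
\calI_b=\{m:\ (b-1)\pi/L<|\omega_m|\le b\pi/L\},\qquad b=1,\ldots,L,
\end{equation}
with $m=0$ added to $\calI_1$. Put $n_b=|\calI_b|$. We give each band its own parameters, and we add terms for the samples near the edges of the block:
\begin{equation}
V_*(\bx|\by,\bth)=\prod_{b=1}^L\prod_{m\in\calI_b}\frac{1}{\sqrt{2\pi\sigma_b^2}}
\exp\left\{-\frac{1}{2\sigma_b^2}\Big|\tilde x_m-\tilde y_m\sum_{l=0}^k\alpha_{b,l}e^{j\omega_ml}-\sum_{l=-k}^k\beta_{b,l}e^{j\omega_ml}\Big|^2\right\}.
\label{Vstar}
\end{equation}
As before, the decoder maximizes $u_*(\bx,\by)=\sup_{\bth}V_*(\bx|\by,\bth)/\mu(\bx)$. If $r_b(\bx)$ is the norm of the least-squares residual in band $b$, then maximizing over the variances gives
\begin{equation}
u_*(\bx,\by)=\frac1{\mu(\bx)}\prod_{b=1}^L\left[\frac{2\pi e\,r_b(\bx)^2}{n_b}\right]^{-n_b/2},
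\label{metric}
\end{equation}
which is $+\infty$ if some residual vanishes. After the regressors have been orthogonalized, once per output, each codeword costs one DFT and $O(n(k+1))$ further operations. Let $\bar P_{e,*}$ be the average error probability of this decoder.

\begin{theorem}\label{th:main}
Let
\begin{equation}
\eta=\frac{9(k+1)}{\sqrt n},\qquad a=\sum_{l=0}^k|h_l|,\qquad c=\frac{\sqrt2\,a\sigma_x}{\sigma}.
\end{equation}
If $\eta\le\Delta/4$, then for every rate and every channel \eqref{model},
\begin{equation}
0\le\frac1n\left[\log\bar P_{e,*}-\log\bar P_{e,o}\right]\le\eta\left[\log\frac1\eta+8+9c(c+1)\right].
\label{bound}
\end{equation}
In particular, if $\{h_l\}\in\ell_1$ and $k=o(n^{1/2})$, then $u_*$ satisfies \eqref{claim} with $\xi(\Delta)=0$ for every $\Delta\in(0,1)$.
\end{theorem}

\begin{remark}
Both results, with the same proofs, hold for cyclic convolution. Also, if $h_l=0$ for all $l\ge1$, the proof of Theorem~\ref{th:main} applies with a single band and without the $\beta$ terms. Thus \eqref{claim} does hold for the original metric on memoryless channels, as one expects from \cite{Merhav93}. We make no claim about the original metric in the cases covered neither by this remark nor by Proposition~\ref{prop:false}.
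\end{remark}

\section{Proof Outline}\label{sec:outline}

Given the transmitted word $\bx$ and the output $\by$, consider the sets
\begin{align}
\calS_*(\bx,\by)&=\{\bx'\in D_\Delta:\ u_*(\bx',\by)\ge u_*(\bx,\by)\},\\
\calS_o^\delta(\bx,\by)&=\{\bx'\in D_\Delta:\ W(\by|\bx')\ge e^{-n\delta}W(\by|\bx)\}.
\end{align}
Following \cite{Ziv} and \cite{Merhav93}, we show that the first is not much more probable than the second. The margin $\delta$ is harmless, by a lemma of Lapidoth and Ziv \cite{LZ} (Lemma~\ref{lem:margin}).

The residual of $\bx$ in each band has a length and a direction, and the likelihood hardly depends on the directions (Lemma~\ref{lem:type}). Given a competitor $\bx'$, we therefore turn the residuals of $\bx$ to point along those of $\bx'$. We then add $\eta\bx'$, so that $\bx'$ can be recovered from the result. This map sends $\calS_*$ injectively into $\calS_o^\delta$. It contracts by the factor $\eta$ in only $o(n)$ dimensions. In the others its Jacobian is essentially $\prod_b[r_b(\bx)/r_b(\bx')]^{n_b}$, and a lower bound on this product is exactly what $\bx'\in\calS_*$ provides (Lemma~\ref{lem:map}). Comparing volumes in this way is familiar from transport proofs of the Brunn--Minkowski inequality \cite{Knothe}.

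\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The left inequality in \eqref{bound} is the optimality of ML decoding. For the right one, let $\bar P_{e,o}^\delta$ be the probability that some incorrect codeword lies in $\calS_o^\delta(\bX,\bY)$. The following is the threshold decoder lemma of \cite[Lemma~2]{LZ}, in the form that we need.

\begin{lemma}\label{lem:margin}
For $\delta\ge0$, we have $\bar P_{e,o}^\delta\le(1+e^{n\delta})\bar P_{e,o}$.
\end{lemma}

\begin{IEEEproof}
Fix a codebook, and let $p_1(\by)\ge p_2(\by)\ge\cdots$ be the likelihoods of its codewords. The ML error probability is $M^{-1}\int\sum_{i\ge2}p_i\,d\by$. Allowing the margin adds at most $p_1\mathbf 1\{p_2\ge e^{-n\delta}p_1\}\le e^{n\delta}p_2$ to the integrand. Now average over codebooks.
\end{IEEEproof}

Next, fix $\by$ and read time indices modulo $n$. Let $\calG\subset\mathbb R^n$ be spanned by the cyclic shifts $(y_{t+l})_t$, $0\le l\le k$, and by the unit vectors at the positions $|l|\le k$. Up to scaling, the DFTs of these $3k+2$ vectors are the regressors in \eqref{Vstar}.

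The bands are symmetric under $m\mapsto-m$. So the real vectors with DFT supported on $\calI_b$ form a space $\calE_b$ of dimension $n_b$, and $\mathbb R^n$ is the orthogonal sum of these spaces. Write $\calE_b=\calG_b\oplus\calF_b$, where $\calG_b$ is the projection of $\calG$ on $\calE_b$ and $\calF_b$ is its orthogonal complement in $\calE_b$. With $\calF_0=\bigoplus_b\calG_b$, we get an orthogonal decomposition
\begin{equation}
\mathbb R^n=\calF_0\oplus\calF_1\oplus\cdots\oplus\calF_L,\qquad \calG\subset\calF_0 .
\end{equation}
Let $\Pi_b$ be the projection on $\calF_b$, and let $d_b=\dim\calF_b$. When a real vector is fitted by real vectors, imaginary parts of the coefficients can only increase the error. Hence, by Parseval's identity, $r_b(\bx)=\norm{\Pi_b\bx}$ for $b\ge1$.

Since $\eta\le1/4$, we have $\sqrt n\ge36$. Therefore $n_b\ge\lfloor n/2L\rfloor\ge\sqrt n/3$ and $L\ge\frac56\sqrt n$, which give
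\begin{equation}
d_b-1\ge n_b-3(k+1)\ge(1-\eta)n_b\quad(b\ge1),\qquad\qquad \frac{2\pi k}{L}\le\eta .
\label{count}
\end{equation}

\begin{lemma}\label{lem:type}
If $\Pi_0\bx^\circ=\Pi_0\bx$ and $r_b(\bx^\circ)=r_b(\bx)$ for all $b\ge1$, then
\begin{equation}
\left|\,\norm{\by-\bA\bx^\circ}^2-\norm{\by-\bA\bx}^2\right|\le\eta a^2\norm{\bx}^2 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
The two vectors have the same inner products with $\calG$ and the same energy in each band. Let $\bC$ be the circulant matrix of the taps. The vectors $\bA\bx$ and $\bC\bx$ differ only in their first $k$ entries, and those entries involve only $x_{-k},\ldots,x_{k-1}$. Also, $\bC^T\by\in\calG$. Thus
\[
\norm{\by-\bA\bx}^2-\norm{\bC\bx}^2
=\left[\norm{\by-\bA\bx}^2-\norm{\by-\bC\bx}^2\right]+\norm{\by}^2-2\langle\bC^T\by,\bx\rangle
\]
is unchanged when $\bx$ is replaced by $\bx^\circ$.

It remains to compare the values of $\norm{\bC\bx}^2=\sum_m|H_k(\omega_m)|^2|\tilde x_m|^2$, where $H_k(\omega)=\sum_{l\le k}h_le^{-j\omega l}$. The function $|H_k|^2$ is even and its derivative is bounded by $2ka^2$. So it varies by at most $2\pi ka^2/L\le\eta a^2$ on each band. As the band energies agree, the lemma follows.
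\end{IEEEproof}

We come to the main step. Put
\begin{equation}
\delta=9c(c+1)\eta,\qquad K=\exp\{n\eta[7+\log(1/\eta)]\}.
\end{equation}

\begin{lemma}\label{lem:map}
If $\bx\in D_\Delta$ and $\norm{\by-\bA\bx}\le2(c+1)\sigma\sqrt n$, then
$\mu\{\calS_*(\bx,\by)\}\le K\mu\{\calS_o^\delta(\bx,\by)\}$.
\end{lemma}

\begin{IEEEproof}
Let $\rho_0<\rho$ be the inner and outer radii of $D_\Delta$. Since $\rho_0/\rho\le1-\Delta/2\le1-2\eta$, the interval $[\rho_0+\eta\rho,\ \rho-\eta\rho]$ is nonempty. Let $\lambda\norm{\bx}$ be its nearest point to $\norm{\bx}$. Then $|\lambda-1|\norm{\bx}\le\eta\rho$ and $\lambda\ge1-\eta$.

Discard the null set of those $\bx'$ for which some $r_b(\bx')$ vanishes. For all other $\bx'$, define
\begin{equation}
t_b=\frac{r_b(\bx)}{r_b(\bx')},\qquad
\bx^\circ=\Pi_0\bx+\sum_{b=1}^Lt_b\,\Pi_b\bx',\qquad
\Phi(\bx')=\lambda\bx^\circ+\eta\bx' .
\end{equation}

\emph{The image.} Let $\bx'\in D_\Delta$. The vector $\bx^\circ$ satisfies the hypothesis of Lemma~\ref{lem:type}, and $\norm{\bx^\circ}=\norm{\bx}$. By the choice of $\lambda$,
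\begin{equation}
\Phi(\bx')\in D_\Delta,\qquad\norm{\Phi(\bx')-\bx^\circ}\le2\eta\rho .
\label{near}
\end{equation}
The operator norm of $\bA$ is at most $a$, and $a\rho\le c\sigma\sqrt n$. So $\norm{\by-\bA\bv}\le(4c+2)\sigma\sqrt n$ for every $\bv\in D_\Delta$. Passing from $\bx$ to $\bx^\circ$ by Lemma~\ref{lem:type}, and then to $\Phi(\bx')$ by \eqref{near}, we obtain
\[
\norm{\by-\bA\Phi(\bx')}^2-\norm{\by-\bA\bx}^2
\le\eta a^2\rho^2+2\eta a\rho\cdot2(4c+2)\sigma\sqrt n
\le\eta c(17c+8)n\sigma^2\le2\sigma^2n\delta .
\]
Thus $\Phi(\bx')\in\calS_o^\delta(\bx,\by)$.

\emph{The Jacobian.} The map $\Phi$ acts on each $\calF_b$ separately. On $\calF_0$ it is a scaling by $\eta$ followed by a translation. On $\calF_b$, $b\ge1$, it keeps the direction and changes the length from $r$ to $\lambda r_b(\bx)+\eta r$. Hence $\Phi$ is smooth and injective, with Jacobian
\begin{equation}
J(\bx')=\eta^{d_0}\prod_{b=1}^L\eta\,(\eta+\lambda t_b)^{d_b-1}.
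\end{equation}
By \eqref{count}, we may split the exponent $d_b-1$ into $(1-\eta)n_b$ and a nonnegative remainder. We use $\eta+\lambda t_b\ge\lambda t_b$ for the first part and $\eta+\lambda t_b\ge\eta$ for the second. Since $\sum_{b\ge0}d_b=\sum_{b\ge1}n_b=n$, this gives
\begin{equation}
J(\bx')\ge\eta^{\eta n}\left[\lambda^n\prod_{b=1}^Lt_b^{n_b}\right]^{1-\eta}.
\end{equation}
By \eqref{metric}, $\bx'\in\calS_*(\bx,\by)$ implies $\prod_bt_b^{n_b}\ge\mu(\bx')/\mu(\bx)$. The last ratio is at most $e^{n\Delta}\le e^n$, and $\lambda\ge1-\eta\ge e^{-2\eta}$. So, for such $\bx'$,
\begin{equation}
J(\bx')\ge\eta^{\eta n}e^{-3\eta n}\,\frac{\mu(\bx')}{\mu(\bx)}.
\end{equation}
Moreover, \eqref{near} gives $\norm{\Phi(\bx')}^2-\norm{\bx}^2\le4\eta\rho^2\le8\eta n\sigma_x^2$, and hence $\mu(\Phi(\bx'))\ge e^{-4\eta n}\mu(\bx)$. Multiplying the two bounds and changing variables,
\[
\mu\{\calS_o^\delta\}\ge\int_{\calS_*}\mu(\Phi(\bx'))J(\bx')\,d\bx'\ge K^{-1}\mu\{\calS_*\}.
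\]
\end{IEEEproof}

It remains to average over $(\bX,\bY)$. With $\phi(p)=1-(1-p)^{M-1}$, the independence of the codewords gives $\bar P_{e,*}=\bE\,\phi(\mu\{\calS_*\})$ and $\bar P_{e,o}^\delta=\bE\,\phi(\mu\{\calS_o^\delta\})$. The function $\phi$ is increasing and concave with $\phi(0)=0$, so $p\le Kp'$ implies $\phi(p)\le K\phi(p')$. By Lemmas~\ref{lem:map} and~\ref{lem:margin},
\begin{equation}
\bar P_{e,*}\le\pr\{\norm{\bY-\bA\bX}>2(c+1)\sigma\sqrt n\}+K(1+e^{n\delta})\bar P_{e,o}.
\end{equation}
Since $\bE e^{Z^2/4}=\sqrt2$ for a standard Gaussian $Z$, the first term is at most $2^{n/2}e^{-n(c+1)^2}\le e^{-nc^2-2}$. On the other hand, $\bar P_{e,o}$ is at least its value for two codewords, whose noiseless outputs are at most $2c\sigma\sqrt n$ apart. Therefore
\[
\bar P_{e,o}\ge\pr\{Z>c\sqrt n\}\ge\frac{1}{\sqrt{2\pi}}e^{-(c\sqrt n+1)^2/2}\ge e^{-nc^2-2}.
\]
We conclude that $\bar P_{e,*}\le3Ke^{n\delta}\bar P_{e,o}$, which gives \eqref{bound} because $\log3\le n\eta$. Finally, if $\{h_l\}\in\ell_1$ and $k=o(n^{1/2})$, then $c$ is bounded and $\eta\to0$, so the right side of \eqref{bound} tends to zero. \hfill$\blacksquare$

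\appendices
\section{Proof of Proposition \ref{prop:false}}

We need two standard facts. First, let $\gamma$ be the i.i.d.\ $\mathcal N(0,\sigma_x^2)$ density. Since $\gamma\{D_\Delta\}\to1$, we have $\mu\le2\gamma$ for large $n$. Second, for every continuous $f$ on $[0,\infty)$,
\begin{equation}
\frac1n\tr f\!\left(\frac{\sigma_x^2}{\sigma^2}\bA^T\bA\right)\to\frac1{2\pi}\int_{-\pi}^{\pi}f(s(\omega))\,d\omega .
\label{szego}
\end{equation}
Indeed, $\bC^T\bC$ has the eigenvalues $|H_k(\omega_m)|^2$, and $H_k\to H$ uniformly, so \eqref{szego} holds for $\bC$. The matrices $\bA^T\bA$ and $\bC^T\bC$ are uniformly bounded and differ by a matrix of rank at most $2k=o(n)$. By interlacing, their eigenvalues have the same limiting distribution.

\emph{Part (a).} Let $\Pi$ be the projection on the orthogonal complement of the $k+1$ cyclic shifts $(y_{t+l})_t$. As in \eqref{metric}, $\sup_{\bth}V=(2\pi e\norm{\Pi\bx}^2/n)^{-n/2}$. So maximizing $u$ is the same as minimizing
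\begin{equation}
T(\bx)=\frac{\norm{\Pi\bx}^2}{n\sigma_x^2}\exp\left\{1-\frac{\norm{\bx}^2}{n\sigma_x^2}\right\}.
\end{equation}
Fix $R'$ with $R_0<R'<R$. We show that, with probability tending to one, the transmitted word has $T>2^{-2R'}$ and some other codeword has $T\le2^{-2R'}$.

Suppose first that the transmitted word $\bX$ has density $\gamma$. Given $\bY=\by$, it is Gaussian with covariance
\[
\Sigma=\sigma_x^2\left(\bI+\sigma_x^2\bA^T\bA/\sigma^2\right)^{-1}\preceq\sigma_x^2\bI .
\]
Then $\Pi\bX$ is Gaussian with some mean $\bv$ and covariance $\Sigma'=\Pi\Sigma\Pi\preceq\sigma_x^2\bI$. By \eqref{szego}, the conditional mean of $\norm{\Pi\bX}^2$ satisfies
\[
g(\by)=\norm{\bv}^2+\tr\Sigma'\ge\tr\Sigma-(k+1)\sigma_x^2=n\sigma_x^2\left[2^{-2R_0}+o(1)\right],
\]
uniformly in $\by$. Its conditional variance is $4\bv^T\Sigma'\bv+2\tr(\Sigma'^2)\le4\sigma_x^2g(\by)$. By Chebyshev's inequality, $\norm{\Pi\bX}^2/g(\bY)\to1$ in probability. Also, $\norm{\bX}^2/n\to\sigma_x^2$ in probability. Hence $\pr\{T(\bX)\le2^{-2R'}\}\to0$. Since $\mu\le2\gamma$, the same is true when $\bX$ has density $\mu$.

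Now let $\bX'$ be an incorrect codeword, and let $\varphi\in[0,\pi/2]$ be its angle with the line through $\by$, which is nonzero almost surely. Since $\Pi\by=0$, we have $\norm{\Pi\bX'}\le\norm{\bX'}\sin\varphi$. As $\tau e^{1-\tau}\le1$ for all $\tau$, it follows that $T(\bX')\le\sin^2\varphi$. By rotation invariance, the density of $\varphi$ is proportional to $\sin^{n-2}\varphi$, with normalizing integral at most $2$. So, for $0<t<1$,
\[
\pr\{\sin\varphi\le t\}\ge\frac12\int_0^{\arcsin t}\sin^{n-2}\varphi\,\cos\varphi\,d\varphi\ge\frac{t^n}{2n}.
\]
Take $t=2^{-R'}$. Given $\by$, the $M-1$ incorrect codewords are independent. The probability that none of them has $T\le2^{-2R'}$ is therefore at most $\exp\{-(M-1)2^{-nR'}/2n\}$, which tends to zero. This proves (a).

\emph{Part (b).} Gallager's bound \cite[Theorem~5.6.1 and Chap.~7]{Gallager} states that, for $0\le\zeta\le1$,
\[
\bar P_{e,o}\le(M-1)^\zeta\int\left[\int\mu(\bx)W(\by|\bx)^{1/(1+\zeta)}\,d\bx\right]^{1+\zeta}d\by .
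\]
Replace $\mu$ by $2\gamma$. In the singular bases of $\bA$ the integral factors into scalar Gaussian integrals, and we get
\[
\bar P_{e,o}\le4\cdot2^{n\zeta R}\det\left(\bI+\frac{\sigma_x^2\bA^T\bA}{(1+\zeta)\sigma^2}\right)^{-\zeta/2}.
\]
By \eqref{szego}, $\limsup_nn^{-1}\log\bar P_{e,o}\le-E$, where
\[
E=\zeta\left[\frac1{4\pi}\int_{-\pi}^{\pi}\log\left(1+\frac{s(\omega)}{1+\zeta}\right)d\omega-R\log2\right].
\]
This does not depend on $\Delta$, and for $R<R_1$ it is positive when $\zeta>0$ is small. This proves (b).

For $R_0<R<R_1$, the left side of \eqref{claim} is thus at least $E$ for every $\Delta$, so no function $\xi$ as in \eqref{claim} exists. \hfill$\blacksquare$

\end{document}
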